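# Two linear programs suffice: a short proof of the f-approximation for vertex cover with hard capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong and Kao independently gave f-approximations for unweighted vertex cover with hard capacities on hypergraphs of rank f. Both proofs use iterative rounding. We give a one-page proof without iteration. The algorithm solves the standard relaxation, solves one auxiliary linear program, and rounds up. The auxiliary objective is chosen so that, at an extreme point, it bounds the number of nonzero variables. Its value at one explicit feasible point then gives the factor f. The same argument also handles partial and group-wise coverage.

## 1. The theorem and its history

An instance of *vertex cover with hard capacities* (VCHC) consists of:

- a hypergraph $(V,E)$, with parallel edges allowed, in which every edge has at most $f$ vertices;
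- for each vertex $v$, a capacity $k_v$ and a number $m_v$ of available copies, both nonnegative integers.

A *cover* is an integer vector $X$ with $0\le X_v\le m_v$, together with an assignment of each edge to one of its vertices, such that $v$ receives at most $k_vX_v$ edges. We want to minimize the size $\sum_v X_v$, and we write OPT for the minimum. We assume that a cover exists and that $f\ge2$. For $f=1$ the assignment is forced and the problem is trivial.

A *fractional assignment* is a family of numbers $y(e,v)\ge 0$, zero unless $v\in e$, with $\sum_v y(e,v)=1$ for every edge $e$. The *load* of $v$ is $\sum_e y(e,v)$. For $A\subseteq V$, write $y(e,A)=\sum_{v\in A}y(e,v)$. The standard relaxation [2] minimizes $\sum_v x_v$ over vectors $x$ and fractional assignments $y$ satisfying

$$
0\le x_v\le m_v,\qquad y(e,v)\le x_v,\qquad \sum_e y(e,v)\le k_vx_v . \tag{LP}
$$

Every cover is feasible for (LP), so the optimal value of (LP) is at most OPT.

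**Theorem 1.** *From any rational feasible solution $(x,y)$ of (LP), one can compute in polynomial time a cover of size at most $f\sum_v x_v$. In particular, VCHC has a deterministic polynomial-time $f$-approximation.*

### Previous results

Chuzhoy and Naor [2] gave a 3-approximation for simple graphs, and Gandhi, Halperin, Khuller, Kortsarz and Srinivasan [4] improved the factor to 2. For multigraphs and hypergraphs, Saha and Khuller [8] obtained $O(f)$. Cheung, Goemans and Wong [1] obtained $2.155$ for multigraphs and $2f$ for hypergraphs. Their method has two stages: open the vertices with large $x_v$, then choose among the others by rounding up an extreme point of a covering program.

The factor $f$ is due to Wong [9] and, independently, Kao [5]. No smaller constant is possible under the Unique Games Conjecture, even without capacities [7]. To my knowledge, their proofs are the simplest known. Both repeatedly assign edges, reduce capacities, impose lower bounds on variables and solve the modified program. The later extensions [3, 6] also use iterative rounding. Kao remarked that the two-stage techniques seemed to "have reached their limitations" [5, §1].

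### What is new

We show that two stages already give the factor $f$. There are two new ingredients.

1. We add the relative loads of the potentially overloaded vertices to the objective of the second program. Each tight constraint then contributes 1 to the objective, which pays for rounding up one variable.
2. We bound these extra terms by evaluating an affine function at three collinear points.

The two-stage framework and the counting of tight constraints come from [1]. Scaling the assignments of a small vertex $w$ in proportion to $y(e,w)/x_w$ is also standard in this literature [1, 2, 9]. I claim no novelty for these ideas.

The proof uses only two textbook facts (see [10]).

- **Linear programming.** An optimal extreme point of a linear program over a nonempty rational polytope in $\mathbb R^n$ can be found in polynomial time. At an extreme point, at least $n$ of the defining inequalities are tight.
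- **Flow integrality.** If a fractional assignment obeys integer upper bounds on the loads, then so does an integral assignment, and a maximum flow computation finds one.

## 2. Proof of Theorem 1

Vertices with $x_v=0$ carry no load, so we discard them. Split the others into

$$
U=\{v: x_v\ge 1/f\},\qquad W=\{v: 0<x_v<1/f\}.
$$

We buy $\lceil x_u\rceil$ copies of each $u\in U$, which gives it capacity $C_u=k_u\lceil x_u\rceil$. Note that

$$
\lceil x_u\rceil\le fx_u\qquad(u\in U). \tag{1}
$$

Indeed, $\lceil x_u\rceil=1$ if $x_u\le 1$, and $\lceil x_u\rceil<2x_u$ otherwise. It remains to choose a set $S\subseteq W$ and buy one copy of each of its vertices.

### Step 1. An assignment for every point of the cube

Every edge $e$ has a vertex $v$ with $x_v\ge y(e,v)\ge 1/f$. Hence $y(e,U)>0$ and $|e\cap W|\le f-1$. For $z\in[0,1]^W$, $w\in W$ and $u\in U$, define

$$
y^z(e,w)=\frac{z_w}{f-1}\cdot\frac{y(e,w)}{x_w},
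\qquad
y^z(e,u)=\frac{y(e,u)}{y(e,U)}\,\bigl(1-y^z(e,W)\bigr). \tag{2}
$$

Since $y(e,w)\le x_w$, we have $y^z(e,w)\le 1/(f-1)$, and so $y^z(e,W)\le1$. The vertices of $U$ share the rest of the edge. Thus $y^z$ is a fractional assignment.

Let $L_v(z)$ be the load of $v$ under $y^z$. From (2) and (LP):

- **(a)** for $w\in W$, we have $L_w(z)\le k_wz_w$;
- **(b)** for $u\in U$, the function $L_u$ is affine, nonnegative on the cube, and nonincreasing in each coordinate.

By (b), the only vertices of $U$ that can ever be overloaded are those in

$$
B=\{u\in U: L_u(0)>C_u\}.
$$

### Step 2. Three collinear points

Let $\xi$ be the restriction of $x$ to $W$. The points $0$, $(f-1)\xi$ and $f\xi$ lie in the cube, and $y^{(f-1)\xi}=y$. So for every $u\in U$, monotonicity gives

$$
L_u(f\xi)\le L_u\bigl((f-1)\xi\bigr)\le k_ux_u\le C_u . \tag{3}
$$

Since $L_u$ is affine, we also have

$$
L_u(0)+(f-1)\,L_u(f\xi)=f\,L_u\bigl((f-1)\xi\bigr)\le fk_ux_u . \tag{4}
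$$

Let $u\in B$, so that $L_u(0)>k_u\lceil x_u\rceil$. Then (4) forces $k_u>0$. Using $C_u\ge k_u$ and $f\ge2$, we get from (4) that

$$
\frac{L_u(f\xi)}{C_u}\le\frac{(f-1)\,L_u(f\xi)}{k_u}\le fx_u-\lceil x_u\rceil . \tag{5}
$$

### Step 3. The auxiliary program

Consider the linear program

$$
\begin{aligned}
\text{minimize}\quad &\Phi(z)=\sum_{w\in W}z_w+\sum_{u\in B}\frac{L_u(z)}{C_u}\\
\text{subject to}\quad &0\le z_w\le1\quad(w\in W),\qquad \frac{L_u(z)}{C_u}\le 1\quad(u\in B).
\end{aligned}
\tag{AUX}
$$

By (3), the point $f\xi$ is feasible. Compute an optimal extreme point $z^*$, and let

$$
S=\{w\in W: z^*_w>0\}.
$$

**Feasibility.** We buy at most $\lceil x_v\rceil\le m_v$ copies of each vertex $v$. Let $s\ge z^*$ be the indicator vector of $S$, and consider the fractional assignment $y^s$. By (a) and (b):

- each $w\in W$ has load at most $k_ws_w$;
- each $u\in B$ has load $L_u(s)\le L_u(z^*)\le C_u$;
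- each $u\in U\setminus B$ has load $L_u(s)\le L_u(0)\le C_u$.

Flow integrality now gives a cover.

**Size.** At least $|W|$ inequalities of (AUX) are tight at $z^*$, and exactly $|W|-|S|$ of them have the form $z_w\ge0$. Each other tight inequality says that a different term of $\Phi(z^*)$ equals 1. So at least $|S|$ terms equal 1, and the remaining terms are nonnegative. Therefore

$$
|S|\;\le\;\Phi(z^*)\;\le\;\Phi(f\xi)\;\le\; f\sum_{w\in W}x_w+\sum_{u\in U}\bigl(fx_u-\lceil x_u\rceil\bigr).
$$

The last inequality uses (5) for $u\in B$ and (1) for $u\in U\setminus B$. Adding $\sum_{u\in U}\lceil x_u\rceil$ to both sides shows that the cover has size at most $f\sum_vx_v$. ∎

**Remark (edge demands).** Kao [5] allows each edge to have a splittable demand $q_e> 0$. Define the load of $v$ to be $\sum_e q_e\,y(e,v)$. The proof is unchanged, and $y^s$ is the required assignment.

## 3. Comparison with the earlier proofs

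| | Wong [9, §3] | Wong [9, §4] | Kao [5] | This paper |
|---|---|---|---|---|
| Programs solved | one per iteration | one per iteration | one per iteration | two in total |
| Changes between iterations | assign edges, reduce capacities, freeze vertices, add bounds | the same, with an interpolation that has three stopping rules | assign edges, reduce capacities, add bounds | no iterations |
| Extreme-point argument | five families of constraints, with edge variables | direct count | a separation lemma, with edge variables | direct count |

In the earlier algorithms, the iteration brings the solution to a state in which each remaining small vertex can be charged to a large vertex with a whole unit of spare budget. Their proofs must show that feasibility and the cost bound survive every step towards that state.

Here a vertex $u$ needs only the spare budget $fx_u-\lceil x_u\rceil$ that it already has, which may be much less than 1. By (5), this pays for its relative load at the point $f\xi$. The objective $\Phi$ pools these fractional payments. There is therefore no invariant to maintain and no termination argument. The starting solution need not be optimal or extreme.

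## 4. Partial and group-wise coverage

This section is not needed for Theorem 1. It shows that the same proof gives two later results that were obtained by extending the iterative method.

Suppose that $E$ is partitioned into groups $E_1,\dots,E_\omega$, where $\omega\ge1$, with integer quotas $0\le\rho_g\le|E_g|$. A solution now only has to assign at least $\rho_g$ edges of each group $E_g$. Assume that a solution exists, and let OPT be the minimum size of one.

**Theorem 2.** *A solution of size at most $f\cdot\mathrm{OPT}+\omega-1$ can be found in polynomial time.*

*Proof.* We use a standard reduction (see [3]). For each $g$, add to all edges of $E_g$ one new vertex $d_g$ of capacity $|E_g|-\rho_g$, which absorbs the unassigned edges. Let $D$ be the set of new vertices. Solve (LP) with $x_d=1$ for $d\in D$, omitting these variables from the objective. The optimal value is at most OPT.

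Define $U$ and $W$ among the original vertices as before. An edge contains at most $f$ vertices of $W$, so $y(e,W)<1$ and $y(e,U\cup D)>0$. Define $y^z$ by (2), with two changes:

- use $U\cup D$ in place of $U$;
- on edges with $|e\cap W|=f$, use the denominator $f$ in place of $f-1$.

Then $y^z$ is again a fractional assignment, (a) holds, and (b) holds on $U\cup D$. Edges with $|e\cap W|=f$ do not meet $U$. So $y^{(f-1)\xi}$ agrees with $y$ on every edge that meets $U$. With $B\subseteq U$ defined as before, (3)–(5) remain valid.

Add to (AUX) the $\omega$ constraints $L_d(z)\le k_d$ for $d\in D$, leaving $\Phi$ unchanged. Every edge satisfies $y^{f\xi}(e,W)\ge y(e,W)$, and hence $y^{f\xi}(e,d)\le y(e,d)$. Thus $f\xi$ is still feasible. Let $S$ be the support of an optimal extreme point $z^*$. Feasibility follows as before, since also $L_d(s)\le L_d(z^*)\le k_d$.

The count of tight inequalities now shows that at least $|S|-\omega$ terms of $\Phi(z^*)$ equal 1. If $z^*$ has a fractional coordinate, that coordinate is a further positive term, so $\Phi(z^*)>|S|-\omega$. Otherwise $\Phi(z^*)\ge|S|>|S|-\omega$. In both cases $|S|<\Phi(f\xi)+\omega$.

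The final calculation of Section 2 therefore gives a solution of size strictly less than $f\cdot\mathrm{OPT}+\omega$. Both quantities are integers, and the theorem follows. ∎

For $\omega=1$, this is the $f$-approximation for partial VCHC of Kao, Shiau, Lin and Lee [6].

For general $\omega$ and $0<\varepsilon\le 1$, first test every vertex multiset of size at most $\omega/\varepsilon$ by a maximum flow computation. Either this finds an optimal solution, or $\omega<\varepsilon\cdot\mathrm{OPT}$ and Theorem 2 gives an $(f+\varepsilon)$-approximation. The running time is $|V|^{O(\omega/\varepsilon)}$ times a polynomial in the input size. This recovers the hard-capacity theorem of Dabas, Khuller and Rivkin [3].
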